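\documentclass[reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\e}{\varepsilon}
\newcommand{\xbar}{\bar{x}}
\newcommand{\dn}{{\downarrow}}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\Th}{Th}
\DeclareMathOperator{\acl}{acl}

\begin{document}

\title[Semilattices of definable sets]{A short construction of semilattices of definable sets in continuous logic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hanson proved that every non-trivial finite lattice is the semilattice of $\varnothing$-definable sets in one variable of a weakly minimal continuous theory with trivial geometry. We give a short direct proof. The structure we use is a disjoint union of spaces with at most two points, and its only predicates are the distances to the sets that we want to be definable. We then show that a reduct of the same construction realizes every non-trivial bounded join-semilattice, and that a variant realizes the lattice of filters of any countable meet-semilattice in a countable language. These theories are also weakly minimal, which answers a question of Hanson.
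\end{abstract}

\maketitle

\section*{Introduction}

A closed subset $D$ of a metric structure is called \emph{definable} when the function $d(x,D)$ is given by a formula without parameters \cite[Sec.~9]{BBHU}. A minimum of two formulas is a formula, so the definable sets form a bounded join-semilattice under inclusion. Unlike in discrete logic, they need not be closed under intersections or complements.

Which semilattices occur, and how does the answer depend on the theory? Hanson showed that the space of $1$-types of any continuous theory is isomorphic, as a topometric space, to that of a stable theory \cite{HansonTopo}. Stability therefore excludes no semilattice. In \cite{Hanson} he took up the corresponding problem for superstability. The main result there, \cite[Thm.~1.16]{Hanson}, is that each non-trivial finite lattice occurs in a weakly minimal theory with trivial geometry.

His proof, the only one we know of, starts from the type space. He designs a topometric graph with nine edges that acts as an AND gate and classifies its definable subsets. He then glues together one gate for each relation $a\wedge b\leq c$ in the lattice, names every continuous function on the result, and uses an ultrapower to show that the space is the type space of its own theory.

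In Section~\ref{sec:finite} we prove the same theorem by writing down a model. For each two elements $m,n$ of the lattice below the top and each $t\in[0,1]$, the model has a pair of points labeled $m$ and $n$ at distance $t$. At $t=1$ the two points are unrelated, and at $t=0$ they merge into a point labeled $m\wedge n$. The intended sets are definable because we name their distance functions. There are no others because formulas are continuous in $t$. No gluing is needed, the type space is never computed, and the language is finite.

Several ideas are retained from \cite{Hanson}: definable sets are coded by filters, membership in a definable set is propagated by connectedness, a disjunction is expressed by two points approaching each other, and weak minimality comes from each point having only finitely many neighbors. Our merging pair is in effect an `if and only if' gate. Hanson mentions such gates in \cite[Sec.~1.1]{Hanson}, but sets them aside as leading to a more complicated construction. The observation that shortens the proof is that the condition `$m\wedge n\in F$ if and only if $m,n\in F$' already describes filters, so no other gate is needed.

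Section~\ref{sec:infinite}, which is not used for the finite case, shows that every non-trivial bounded join-semilattice occurs in a weakly minimal theory. It also recovers the infinite examples of \cite[Sec.~2]{Hanson}, with the same bounds on the language and with weak minimality in place of stability.

\section{Finite semilattices}
\label{sec:finite}

We use the framework of \cite{BBHU}. Metrics take values in $[0,1]$, we set $d(x,\varnothing)=1$, and uniform limits of formulas count as formulas. Two standard facts will be used without comment. First, the values of formulas in a pseudo-metric pre-structure do not change when points at distance $0$ are identified \cite[Sec.~3]{BBHU}. Second, a formula that gives the distance to its zero set in $M$ does so in every model of $T=\Th(M)$ \cite[Thm.~9.12]{BBHU}. Since $D\subseteq E$ is equivalent to $d(x,E)\leq d(x,D)$ for all $x$, the definable subsets of $M$ and of $S_1(T)$ form isomorphic semilattices.

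We also need the routine observation that approximate automorphisms approximately preserve formulas.

\begin{lem}\label{lem:approx}
Let $(\sigma_i)$ be a net of permutations of a pre-structure. If $\varphi(\sigma_i\xbar)\to\varphi(\xbar)$ uniformly in $\xbar$ for each atomic formula $\varphi$, then the same holds for each formula $\varphi$.
\end{lem}
\begin{proof}
The property passes through connectives, which are uniformly continuous, and through uniform limits. It passes through quantifiers because $\sigma_i$ is onto, so that $\inf_y\varphi(\sigma_i\xbar,y)=\inf_y\varphi(\sigma_i\xbar,\sigma_i y)$, and likewise for $\sup$.
\end{proof}

\subsection{Merging pairs}

Fix a bounded lattice $L$ with $0\neq1$. The set $L^-=L\setminus\{1\}$ is closed under meets.

\begin{defn}\label{defn:M}
Give $L^-\times L^-\times[0,1]$ the pseudo-metric in which
\[
 d\big((m,n,t),(n,m,t)\big)=t\qquad\text{for }m\neq n,
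\]
and any other two distinct triples are at distance $1$. Let $M(L)$ be the metric space obtained by identifying $(m,n,0)$ with $(n,m,0)$. We continue to denote its points by triples, and we write $e_m$ for $(m,m,1)$. For $a\in L$, let
\[
 D_a=\{(m,n,t) : a\not\leq m\}\subseteq M(L).
\]
We make $M(L)$ a structure with the $1$-Lipschitz predicates $P_a(x)=d(x,D_a)$ for $a\in L$.
\end{defn}

The space $M(L)$ is a union of sets of size at most two lying at distance $1$ from one another, so it is complete and all of its subsets are closed. Each $D_a$ is definable by construction. Explicitly,
\begin{equation}\label{eq:P}
 P_a(m,n,t)=
 \begin{cases}
 0 & \text{if } a\not\leq m,\\
 t & \text{if } a\leq m \text{ and } a\not\leq n,\\
 1 & \text{if } a\leq m\wedge n.
 \end{cases}
\end{equation}
If $a\leq b$, then $D_a\subseteq D_b$. If $a\not\leq b$, then $e_b\in D_a\setminus D_b$. Hence $a\mapsto D_a$ is an order embedding.

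\subsection{Finding the definable sets}

\begin{lem}\label{lem:key}
Let $D\subseteq M(L)$ be definable, and let $F=\{m\in L^- : e_m\notin D\}$. Then $D=\{(m,n,t):m\notin F\}$, and for all $m,n\in L^-$ we have $m\wedge n\in F$ if and only if $m,n\in F$.
\end{lem}
\begin{proof}
Let $\delta(x)=d(x,D)$. The permutation of $L^-\times L^-\times[0,1]$ that exchanges the values $s$ and $t$ in the last coordinate changes each atomic formula by at most $|s-t|$. By Lemma~\ref{lem:approx}, $\delta(m,n,t)$ is continuous in $t$.

The points $(m,n,1)$ and $e_m$ of $M(L)$ are each at distance $1$ from all other points, and by \eqref{eq:P} every $P_a$ agrees on them. Transposing them is therefore an automorphism. The same is true of $(m,n,0)$ and $e_{m\wedge n}$. Thus
\begin{equation}\label{eq:ends}
 \delta(m,n,1)=\delta(e_m)\qquad\text{and}\qquad\delta(m,n,0)=\delta(e_{m\wedge n}).
\end{equation}

For $t>0$, the value $\delta(m,n,t)$ is either $0$ or at least $t$. By continuity, the set of $t$ at which it vanishes is clopen in $(0,1]$, so it is empty or all of $(0,1]$. The first equation of \eqref{eq:ends} now shows that, for $t>0$, we have $(m,n,t)\in D$ if and only if $m\notin F$. Applying this to both $(m,n,t)$ and $(n,m,t)$ gives
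\[
 \delta(m,n,t)=
 \begin{cases}
 0 & \text{if } m\notin F,\\
 t & \text{if } m\in F \text{ and } n\notin F,\\
 1 & \text{if } m,n\in F.
 \end{cases}
\]
By continuity this holds at $t=0$ as well, which gives the description of $D$. The second equation of \eqref{eq:ends} then says that $m\wedge n\in F$ exactly when $m,n\in F$.
\end{proof}

\begin{prop}\label{prop:finite}
If $L$ is finite, then every definable subset of $M(L)$ is $D_a$ for some $a\in L$.
\end{prop}
\begin{proof}
Take $D$ and $F$ as in Lemma~\ref{lem:key}. The set $F\cup\{1\}$ is closed under meets. It is also closed upwards, since $m\in F$ and $m\leq n<1$ give $m\wedge n\in F$ and hence $n\in F$. If $a$ is its least element, then $F=\{m\in L^-:a\leq m\}$, so $D=D_a$.
\end{proof}

\subsection{Weak minimality}

A stable theory with non-compact models is \emph{weakly minimal} if every forking extension of a $1$-type is algebraic. Its geometry is \emph{trivial} if $\acl(A)=\acl(\varnothing)\cup\bigcup_{a\in A}\acl(a)$ for all $A$. By the \emph{components} of a metric space we mean the connected components of the graph that joins points at distance less than $1$.

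\begin{lem}\label{lem:wm}
Let $M$ be an infinite metric structure whose language has only unary predicates besides $d$, and whose components have size at most $k<\omega$. Then $T=\Th(M)$ is superstable and weakly minimal, with trivial geometry.
\end{lem}
\begin{proof}
There are infinitely many components, so $M$ is not compact. A connected set of $k+1$ points is witnessed by finitely many strict inequalities on distances. If one existed in some model of $T$, one would exist in $M$. So the components of the monster model also have size at most $k$. Write $[A]$ for the union of the components that meet $A$. An automorphism fixing $A$ preserves each of these finite sets, so $[A]\subseteq\acl(A)$. We claim that
\begin{equation}\label{eq:swap}
 \text{if } b,c\notin[A] \text{ and } \tp(b)=\tp(c), \text{ then } \tp(b/A)=\tp(c/A).
\end{equation}
Choose an automorphism $f$ with $f(b)=c$. Let $g$ be $f$ on $[b]$, be $f^{-1}$ on $[c]$ if $[c]\neq[b]$, and be the identity elsewhere. Since the predicates are unary and different components are at distance $1$, the map $g$ is an automorphism. It fixes $A$ and sends $b$ to $c$, which proves \eqref{eq:swap}.

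It follows that $|S_1(A)|\leq k|A|+|S_1(T)|$, so $T$ is superstable. It also follows that a non-algebraic $q\in S_1(A)$ is the only non-algebraic extension to $A$ of its restriction to $\varnothing$. Non-forking extensions of non-algebraic types are non-algebraic, so $q$ does not fork over $\varnothing$, and hence does not fork over any subset of $A$. Thus $T$ is weakly minimal.

Finally, suppose that $b\in\acl(A)\setminus[A]$. By \eqref{eq:swap}, each realization of $\tp(b)$ lies in $[A]$ or realizes $\tp(b/A)$. There are boundedly many such elements, so $b\in\acl(\varnothing)$. Hence $\acl(A)=\acl(\varnothing)\cup[A]$, and the geometry is trivial.
\end{proof}

\begin{thm}[Hanson]\label{thm:main}
Every non-trivial finite lattice $L$ is isomorphic to the semilattice of definable subsets of $S_1(T)$ for some weakly minimal theory $T$ with trivial geometry.
\end{thm}
\begin{proof}
Let $T=\Th(M(L))$. The order embedding $a\mapsto D_a$ is onto by Proposition~\ref{prop:finite}, and Lemma~\ref{lem:wm} applies with $k=2$.
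\end{proof}

\section{Infinite semilattices}
\label{sec:infinite}

Hanson realizes several infinite semilattices in stable theories. He asks in \cite[Question~2.1]{Hanson} whether his type spaces belong to superstable theories and, failing that, whether the same semilattices occur in superstable theories. We answer the second question positively. We do not address the first.

\subsection{Arbitrary bounded semilattices}

Lemma~\ref{lem:key} did not require $L$ to be finite, so we may apply it to a lattice of ideals. The last paragraph of the next proof is the usual way of recovering a semilattice from its compact dual, as in the duality theory of \cite{HMS}.

\begin{thm}\label{thm:all}
Let $L$ be a join-semilattice with a least element $0$ and a greatest element $1\neq0$. There is a weakly minimal theory $T$ with trivial geometry, in a language of $|L|$ unary predicates, whose definable subsets of $S_1(T)$ form a semilattice isomorphic to $L$.
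\end{thm}
\begin{proof}
Let $\Lambda$ be the lattice of non-empty ideals of $L$, and write $\dn a$ for the ideal generated by $a$. Let $M$ be the reduct of $M(\Lambda)$ to the predicates $P_{\dn a}$ for $a\in L$. Lemma~\ref{lem:wm} applies to $M$, and $a\mapsto D_{\dn a}$ is an order embedding of $L$ into its definable sets. We show that this map is onto.

Let $D$ be definable in $M$. It is also definable in $M(\Lambda)$, so Lemma~\ref{lem:key} describes it by a set $F\subseteq\Lambda^-$ that is closed under finite intersections and closed upwards in $\Lambda^-$. Give $\Lambda^-\subseteq2^L$ the topology of pointwise convergence. If $I_i\to I$ in $\Lambda^-$, then the transpositions of $e_{I_i}$ and $e_I$ are isometries, and by \eqref{eq:P} they eventually preserve any given $P_{\dn a}$. By Lemma~\ref{lem:approx}, $d(e_{I_i},D)\to d(e_I,D)$. These values are $0$ or $1$, so $F$ is clopen.

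If $F$ is empty, then $D=D_{\dn1}$. Otherwise $F$, directed by reverse inclusion, is a net converging to $J=\bigcap F$. As $F$ is closed, $J\in F$. The net $(\dn a)_{a\in J}$ also converges to $J$. As $F$ is open, $\dn a\in F$ for some $a\in J$. Then $J\subseteq\dn a\subseteq J$, so $F=\{I\in\Lambda^-:\dn a\subseteq I\}$ and $D=D_{\dn a}$.
\end{proof}

Apart from the one-element semilattice, then, the semilattices of definable sets are exactly the bounded join-semilattices, and superstability excludes none of them. Special cases include the successor ordinals greater than $1$, their reverses, and the countable semilattice with an exact pair from \cite[Props.~2.8 and 2.9]{Hanson}.

\subsection{Lattices of filters in a countable language}

Let $K$ be a non-empty countable meet-semilattice. A \emph{filter} is a possibly empty subset of $K$ that is closed upwards and under binary meets. It is \emph{proper} if it is not $K$. We order filters by reverse inclusion.

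Theorem~\ref{thm:all} realizes this lattice, but perhaps in an uncountable language. To make the language countable, we give each pair a third point that belongs to every non-empty definable set, and we keep most labels close to that point. The auxiliary copies in \cite[Sec.~2.5]{Hanson} suggested this device.

Choose $k_0\geq k_1\geq\cdots$ in $K$ such that every element lies above some $k_j$. Choose weights $\e_m\in(0,\frac14]$ for $m\in K$ such that $\e_{k_j}=\frac14$ for all $j$ and, for each $r>0$, only finitely many other elements have weight greater than $r$. A proper filter omits $k_j$ for all large $j$. It therefore contains only finitely many elements of weight greater than $r$.

\begin{defn}
For $m,n\in K$ and $u,v\in\mathbb{C}$ with $|u|\leq\e_m$ and $|v|\leq\e_n$, the \emph{block} $B(m,u;n,v)$ consists of three points $x,y,z$ placed at $u,v,0$ respectively. Distances within a block are Euclidean, and different blocks are at distance $1$. Let $N(K)$ be the disjoint union of the blocks, with points at distance $0$ identified.

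For a proper filter $F$, let $D_F$ consist of the following points of each block: $z$, together with $x$ if $m\notin F$, and $y$ if $n\notin F$. Let $D_K=\varnothing$. The predicates of $N(K)$ are the functions $P_F=d(\,\cdot\,,D_F)$ for proper filters $F$.
\end{defn}

The map $F\mapsto D_F$ is an order embedding that takes intersections to unions. Write $B(m,u)$ for $B(m,u;m,0)$. In $N(K)$ there are evident isomorphisms
\begin{equation}\label{eq:iso}
\begin{gathered}
 B(m,u;n,v)\cong B(n,v;m,u),\qquad B(m,u;n,0)\cong B(m,u),\\
 B(m,w;n,w)\cong B(m\wedge n,w),
\end{gathered}
\end{equation}
whenever the blocks involved exist. Isomorphic blocks can be exchanged by an automorphism, so these isomorphisms preserve all formulas.

\begin{prop}\label{prop:filters}
Every non-empty definable set $D\subseteq N(K)$ is $D_F$ for some proper filter $F$.
\end{prop}
\begin{proof}
Let $\delta=d(\,\cdot\,,D)$. Lemma~\ref{lem:approx}, applied to exchanges of two blocks, shows that $\delta(x)$, $\delta(y)$ and $\delta(z)$ are continuous in $(u,v)$ for fixed $m,n$. As in Lemma~\ref{lem:key}, membership of one of the three points in $D$ is constant along any path of parameters on which that point never meets the other two. Also, $D$ meets every block. Indeed, $\delta(z)\in[0,\frac12]\cup\{1\}$, so whether $D$ meets a block does not depend on $(u,v)$, and all blocks with $u=v=0$ are isomorphic.

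Let $F$ be the set of $m$ such that $x\notin D$ in $B(m,u)$. This does not depend on the choice of $u\neq0$. In a block with $0,u,v$ distinct, we can move $v$ to $0$ while avoiding $u$. By \eqref{eq:iso}, in such a block $x\in D$ if and only if $m\notin F$. Symmetrically, $y\in D$ if and only if $n\notin F$.

Next we find an element outside $F$. Transposing the two points of $B(k_j,\frac14)$ is an isometry of $N(K)$, and it preserves any given predicate once $j$ is large. By Lemma~\ref{lem:approx}, $\delta(x)-\delta(z)$ in this block tends to $0$ as $j\to\infty$. One of the two values is $0$ and the other is $0$ or $\frac14$, so eventually both are $0$. Thus some $k=k_j$ is not in $F$.

For $u\neq0$ and $v\neq0,u$, we now have $y\in D$ in $B(m,u;k,v)$. Letting $v\to0$ gives $z\in D$ in $B(m,u)$. In any block with $u,v\neq0$, we can move $u$ and $v$ to a common small $w\neq0$ while avoiding $0$. By \eqref{eq:iso}, $z\in D$ in this block too.

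So when $0,u,v$ are distinct, $\delta$ on the block is the distance to the set consisting of $z$, of $x$ if $m\notin F$, and of $y$ if $n\notin F$. By continuity this is true in every block. The last isomorphism of \eqref{eq:iso}, with $w\neq0$, now shows that $m\wedge n\in F$ if and only if $m,n\in F$. Hence $F$ is a proper filter and $D=D_F$.
\end{proof}

The next theorem strengthens \cite[Thm.~2.19]{Hanson}, where the theory is only shown to be stable.

\begin{thm}
There is a weakly minimal theory $T$ with trivial geometry, in a countable language, whose definable subsets of $S_1(T)$ form a semilattice isomorphic to the lattice of filters of $K$. Moreover, every union of definable subsets of $S_1(T)$ is definable.
\end{thm}
\begin{proof}
Let $T=\Th(N(K))$. Proposition~\ref{prop:filters} identifies its definable sets, and Lemma~\ref{lem:wm} applies with components of size at most $3$. For proper filters $G\subseteq F$, each point of $D_G\setminus D_F$ is within $\e_m$ of the point $z$ of its block for some $m\in F\setminus G$. Hence, in $N(K)$ and so in every model of $T$,
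\begin{equation}\label{eq:close}
 |P_F-P_G|\leq r\quad\text{if every element of $F\setminus G$ has weight at most $r$.}
\end{equation}
Taking $G$ to be generated by the elements of $F$ of weight greater than $r$, we see that $P_F$ is a uniform limit of predicates of finitely generated filters. There are countably many of these, and discarding the other predicates does not change the formulas up to equivalence.

For the last assertion, it suffices to consider a non-empty family of proper filters $F_i$ with intersection $F$. Clearly each $D_{F_i}$ is contained in $D_F$. Conversely, let $b$ be an element of $D_F$ in some model of $T$. Its component is finite, so there is an $r\in(0,1)$ such that all other points are at distance greater than $r$ from $b$. Each $F_i$ has only finitely many elements of weight greater than $r$. So there is a finite intersection $H$ of the $F_i$ such that $H\setminus F$ has no such elements. By \eqref{eq:close}, $P_H(b)\leq r$. Since $P_H$ is the minimum of finitely many $P_{F_i}$, we have $d(b,D_{F_i})\leq r$ for some $i$, and therefore $b\in D_{F_i}$. Thus $D_F=\bigcup_iD_{F_i}$ in $S_1(T)$.
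\end{proof}

\end{document}
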